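# A short proof of the positivity of the variable-step L2 formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quan and Wu proved that the L2 discretization of the Caputo derivative is positive definite under mild conditions on the step ratios. We give a short, self-contained proof of their theorem, for all their meshes and with exactly their constants. It uses no monotonicity properties of the L2 coefficients, no general matrix positivity lemma and no computer verification. The same identity also gives positivity whenever all step ratios lie in $[1/4,\,4.8645\ldots]$. This upper bound is the largest that works for every order $\alpha\in(0,1)$.

## 1. Introduction

Let $0<\alpha<1$ and $0=t_0<t_1<\cdots$. Put $\tau_k=t_k-t_{k-1}$, $\rho_k=\tau_k/\tau_{k-1}$ for $k\ge2$, and $\rho_1=0$. Let $u^0,u^1,\ldots$ lie in a real Hilbert space, such as $L^2(\Omega)$, and write $w_k=u^k-u^{k-1}$ and $w_0=0$.

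For $j\ge1$, let $P_j$ be the quadratic interpolating $u^{j-1},u^j,u^{j+1}$ at $t_{j-1},t_j,t_{j+1}$. Let $P_0$ be the linear interpolant of $u^0,u^1$. Define a continuous function $U$ by
$$U=u^0\ \text{ on } I_0=(-\infty,0],\qquad U=P_j\ \text{ on } I_j=(t_{j-1},t_j]\quad(j\ge1).$$
The L2 operator and its quadratic form are
$$L_k^\alpha u=\frac1{\Gamma(1-\alpha)}\left(\int_0^{t_{k-1}}\frac{U'(s)\,ds}{(t_k-s)^\alpha}+\int_{I_k}\frac{P_{k-1}'(s)\,ds}{(t_k-s)^\alpha}\right),\qquad \mathcal B_n=\sum_{k=1}^n\langle L_k^\alpha u,w_k\rangle .$$

### Previous results

Quan and Wu [1, Theorem 3.2] proved an explicit positive lower bound for $\mathcal B_n$, on which their $H^1$ stability and error estimates rest. Their conditions, recalled in Section 3, couple consecutive ratios. They hold in particular if $0.4573328\le\rho_k\le3.5615528$ for all $k\ge2$. The proof uses ten sign, monotonicity and convexity properties of the L2 coefficients, and a matrix lemma from [2]. It treats the first two steps by a case analysis in $\alpha$, completed by plotting upper bounds on twenty subintervals.

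Liao, Liu and Zhao [3] gave a more concise analysis for $0.3960\le\rho_k<r^*(\alpha)$, where $r^*(\alpha)\ge4.660$. (The arXiv version has $0.4753$ in place of $0.3960$.) This is the simplest earlier approach I know. It splits off auxiliary kernels, proves that they are monotone in rows, monotone in columns and convex, and then applies a discrete gradient lemma. It does not contain the theorem of [1], which allows ratios down to about $0.3564$ and allows $\rho_2>7$ for every $\alpha$.

Li and Ding [4] refined that splitting. For nondecreasing steps, they raised $4.660$ to about $4.7476$.

### Results

We use the notation
$$\beta=1-\alpha,\qquad \sigma=\frac{1+\beta}{1-\beta},\qquad A=\frac{(1+\alpha)(2-\alpha)}{\alpha}=(2-\beta)\sigma=\sigma+1+\beta .$$
We also put $m(r)=r/(1+r)$, $m_k=m(\rho_k)$, and
$$J(r)=\frac{\beta(1+\beta)}{1+r}\int_0^1\frac{\theta\,d\theta}{(r+\theta)^{\alpha}}=m(r)r^\beta-\frac{r-\beta}{(1+r)^\alpha},$$
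$$G(r)=A-J(r)-m(r)r^\beta=A+\frac{r-1+\alpha}{(1+r)^\alpha}-\frac{2r^{2-\alpha}}{1+r}.$$

**Theorem 1.** *Assume that*

- **(H1)** $\ 3+\dfrac1{\rho_{k+1}}\ge\dfrac1{\rho_k^2(1+\rho_k)}$ *for* $k\ge2$;
- **(H2)** $\ \rho_k\le e^{3/2}$ *and* $m_k(\rho_k-2)\le2-m_{k+1}$ *for* $k\ge3$;
- **(H3)** $\ \rho_2\le9$ *and* $m_2^2\rho_2\le2(2-m_3+2m_2)$.

*Then, for all $\alpha\in(0,1)$ and $n\ge2$,*
$$\mathcal B_n\ge\sum_{k=1}^n\frac{g_k}{2\Gamma(3-\alpha)}\|w_k\|^2,\tag{1}$$
*and every $g_k$ is positive. Here*
$$g_k=\begin{cases}\alpha\,\lambda_{\min}(C),&k=1,2,\\ \alpha\tau_k^{-\alpha}\big(G(\rho_{k+1})-m_k(\rho_k-2)\big),&3\le k<n,\\ \alpha\tau_n^{-\alpha}\big(A-m_n(\rho_n-2)\big),&k=n\ge3,\end{cases}$$
*and $C$ is the symmetric $2\times2$ matrix in (7) below. The matrix $\tau_1^\alpha C$ depends only on $\alpha,\rho_2,\rho_3$.*

Theorem 1 contains [1, Theorem 3.2]. Section 3 checks that the hypotheses of [1] imply (H1)–(H3) and that all the constants agree, including $g_1$ and $g_2$.

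What is new in Theorem 1 is the proof. The history $U$ does not depend on the time level $k$, so we can sum by parts in $k$ *before* integrating in $s$. The structure then comes from the monotonicity and convexity of $x^{-1-\alpha}$, and the history coefficients of the L2 formula never appear. A direct estimate replaces the computer-assisted step of [1].

The method also gives a result that, to my knowledge, is new.

**Theorem 2.** *Let $\bar\rho=4.8645\ldots$ be the positive root of $r^{3/2}=1+2r$. If $1/4\le\rho_k\le\bar\rho$ for all $k\ge2$, then for all $\alpha\in(0,1)$ and $n\ge1$,*
$$\mathcal B_n\ge\frac{\alpha(1-\alpha)}{100\,\Gamma(3-\alpha)}\sum_{k=1}^n\tau_k^{-\alpha}\|w_k\|^2 .$$
*If $\bar\rho$ is replaced by any larger number, even $\mathcal B_n\ge0$ fails for some admissible mesh and some $\alpha$, $n$ and $u$.*

**Borrowed ideas.** The integration by parts in Step 1 is the classical passage to Marchaud's form of the fractional derivative. Energies built from squared differences appear in [5] and, at the level of coefficients, in [3]. Keeping a $2\times2$ block for the first two steps follows [1]. The weighted Young inequality in Section 4 and the number $\bar\rho$ come from the BDF2 analysis in [6], and were also used in [3].

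## 2. Proof of Theorem 1

### Step 1. An identity valid on every mesh

For $s<t_k$ put $K_k(s)=\beta(1+\beta)(t_k-s)^{-1-\alpha}$, so that
$$\int_{-\infty}^{t_{k-1}}K_k=\beta\sigma\,\tau_k^{-\alpha}.\tag{2}$$
At $s=t_k-\theta\tau_k$ we have
$$\tau_kP_{k-1}'(s)=w_k+(1-2\theta)\,m_k(w_k-\rho_kw_{k-1}).$$
Use this to evaluate the second integral in $L_k^\alpha u$, and integrate the first by parts. This gives
$$\frac{\Gamma(3-\alpha)}{\alpha}L_k^\alpha u=\tau_k^{-\alpha}\big[(\sigma+m_k)w_k-m_k\rho_kw_{k-1}\big]+\int_{-\infty}^{t_{k-1}}K_k\,(u^{k-1}-U).$$
Take the inner product with $2w_k$ and sum over $k$, using (2) and
$$2\langle u^{k-1}-U,w_k\rangle=\|u^k-U\|^2-\|u^{k-1}-U\|^2-\|w_k\|^2 .$$
We obtain
$$\frac{2\Gamma(3-\alpha)}{\alpha}\mathcal B_n=\sum_{k=1}^n\tau_k^{-\alpha}\Big[(A+2m_k)\|w_k\|^2-2m_k\rho_k\langle w_k,w_{k-1}\rangle\Big]+\mathcal H,\tag{3}$$
where
$$\mathcal H=\sum_{j=0}^{n-1}\int_{I_j}T_j(s,U(s))\,ds,\qquad T_j(s,z)=\sum_{k=j+1}^nK_k(s)\big(\|u^k-z\|^2-\|u^{k-1}-z\|^2\big).$$
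Note that $T_j(s,z)$ is an *affine* function of $z$.

Let $D_k=K_k-K_{k+1}$ for $k<n$, and $D_n=K_n$. Since $x^{-1-\alpha}$ is decreasing and convex, each $D_k$ is positive and increasing on $(-\infty,t_k)$. For $j<n$ and $s\le t_j$, summation by parts gives
$$T_j(s,z)=-K_{j+1}(s)\|u^j-z\|^2+\sum_{k=j+1}^nD_k(s)\|u^k-z\|^2.\tag{4}$$
In particular, **the function $R_j(s):=T_j(s,u^j)$ is nonnegative and nondecreasing on $(-\infty,t_j]$.** We set $R_n=0$.

### Step 2. The lower bound (1)

Let $1\le j<n$. On $I_j$ write $s=t_j-\theta\tau_j$ and $r=\rho_{j+1}$. Lagrange's formula reads $U=p\,u^{j-1}+b\,u^j-q\,u^{j+1}$, where
$$p=\frac{\theta(r+\theta)}{1+r},\qquad b=\frac{(1-\theta)(r+\theta)}{r},\qquad q=\frac{\theta(1-\theta)}{r(1+r)}.$$
These weights are nonnegative, $p\le1$, $p+b-q=1$, and
$$\int_{I_j}pK_{j+1}=\tau_j^{-\alpha}J(\rho_{j+1}).\tag{5}$$

By (4), $T_j(s,u^{j-1})\ge-K_{j+1}\|w_j\|^2$. By the definition of $T_j$, we have $T_j(s,u^{j+1})=R_{j+1}-K_{j+1}\|w_{j+1}\|^2$. Since $T_j$ is affine in $z$, it follows that on $I_j$
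$$T_j(s,U)\ge-pK_{j+1}\|w_j\|^2+qK_{j+1}\|w_{j+1}\|^2+bR_j-qR_{j+1}.\tag{6}$$

Integrate (6) and sum over $j$. For $2\le j<n$, the function $R_j$ occurs with weight $-q$ on $I_{j-1}$ and with weight $b$ on $I_j$. It is nonnegative and nondecreasing, so by (H1)
$$\int_{I_j}bR_j-\int_{I_{j-1}}qR_j\ \ge\ R_j(t_{j-1})\Big(\int_{I_j}b-\int_{I_{j-1}}q\Big)=R_j(t_{j-1})\,\frac{\tau_j}6\Big(3+\frac1{\rho_{j+1}}-\frac1{\rho_j^2(1+\rho_j)}\Big)\ge0 .$$

The only other terms of this kind are $\int_{I_0}R_0$ and $\int_{I_1}bR_1$. For these, (4) gives $R_j\ge(K_{j+1}-K_{j+2})\|w_{j+1}\|^2$. Dropping the second term of (6) when $j\ge2$, we get
$$\mathcal H\ge e_1\|w_1\|^2+e_2\|w_2\|^2-\sum_{j=1}^{n-1}\tau_j^{-\alpha}J(\rho_{j+1})\|w_j\|^2,$$
where
$$e_1=\int_{I_0}(K_1-K_2)>0,\qquad e_2=\int_{I_1}\big[qK_2+b(K_2-K_3)\big]>0 .$$

Insert this in (3). For $k\ge3$, use $2\langle w_k,w_{k-1}\rangle\le\|w_k\|^2+\|w_{k-1}\|^2$ and $\tau_k^{-\alpha}\rho_k=\tau_{k-1}^{-\alpha}\rho_k^\beta$. The result is
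$$\frac{2\Gamma(3-\alpha)}{\alpha}\mathcal B_n\ge\sum_{i,j=1}^2C_{ij}\langle w_i,w_j\rangle+\sum_{k=3}^n\frac{g_k}{\alpha}\|w_k\|^2,$$
with
$$C=\begin{pmatrix}\tau_1^{-\alpha}\big(A-J(\rho_2)\big)+e_1&-\tau_2^{-\alpha}m_2\rho_2\\[2pt] -\tau_2^{-\alpha}m_2\rho_2&\tau_2^{-\alpha}\big(G(\rho_3)+2m_2\big)+e_2\end{pmatrix}.\tag{7}$$
(For $n=2$ we also used $A\ge G(\rho_3)$.) This proves (1).

### Step 3. Positivity of $g_k$ for $k\ge3$

We use the elementary inequality
$$e^{2x}\le\frac{1+x}{1-x}\qquad(0\le x<1).\tag{8}$$
Write $m=m(r)$. Since $r+\theta\ge(1+r)\theta$, the integral defining $J$ gives
$$J(r)\le\beta(1+r)^{-1-\alpha}<\beta(1-m).\tag{9}$$
For $r\le e^{3/2}$, (8) and Bernoulli's inequality give $r^\beta\le\sigma^{3/4}\le1+\frac34(\sigma-1)$. Since $A=\sigma+1+\beta$ and $\sigma-1\ge2\beta$, we conclude that
$$G(r)>2-m+\beta m+(\sigma-1)\big(1-\tfrac34m\big)\ge2-m+\tfrac\beta2(4-m).\tag{10}$$
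By (H2), therefore, $A>G(\rho_{k+1})>2-m_{k+1}\ge m_k(\rho_k-2)$ for $k\ge3$. Hence $g_k>0$ for $3\le k\le n$.

### Step 4. The matrix $C$ is positive definite

By (10), $m_2<1$, Bernoulli's inequality and (H3),
$$\tau_2^\alpha C_{22}>\big(1+\tfrac\beta2\big)(2-m_3+2m_2)\ge\tfrac12\big(\tfrac32\big)^\beta m_2^2\rho_2 .$$
Thus $C_{22}>0$ and $C_{12}^2/C_{22}<2\tau_1^{-\alpha}(2\rho_2/3)^\beta$. It remains to show that
$$\tau_1^\alpha C_{11}\ge2(2\rho_2/3)^\beta.\tag{11}$$

If $\rho_2\le1$, this holds because $\tau_1^\alpha C_{11}>A-\beta>2$ by (9).

Let $1\le\rho_2\le9$. By (5), $p\le1$ and (2),
$$C_{11}\ge A\tau_1^{-\alpha}+\int_{I_0}K_1-\int_{I_0\cup I_1}K_2=\sigma\big(2\tau_1^{-\alpha}-\beta\tau_2^{-\alpha}\big).$$
The function $2r^{-\beta}-\beta/r$ has derivative $\beta r^{-2}(1-2r^\alpha)<0$ for $r\ge1$. Hence
$$\rho_2^{-\beta}\tau_1^\alpha C_{11}\ge\sigma\big(2\rho_2^{-\beta}-\beta/\rho_2\big)\ge2\cdot9^{-\beta}\,\sigma\big(1-\tfrac\beta2\,9^{-\alpha}\big).$$
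Next, $4\cdot9^\alpha\ge4(1+\alpha)^2>(2-\alpha)(1+9\alpha)$, because the last difference is $13\alpha^2-9\alpha+2>0$. Using (8) once more,
$$\sigma\big(1-\tfrac\beta2\,9^{-\alpha}\big)\ge\sigma\Big(1-\frac{2\beta}{(2-\alpha)(1+9\alpha)}\Big)=\frac{10+9\beta}{10-9\beta}\ge e^{9\beta/5}\ge6^\beta .$$
This proves (11), and with it Theorem 1. ∎

## 3. Theorem 1 contains the theorem of Quan and Wu

This section only compares the two statements. No result of [1] is used.

**Hypotheses.** Put
$$F(r)=\frac1{r^2(1+r)}-3,\qquad E(r)=m(r)(r-2).$$
The function $F$ is decreasing. The function $E$ is nonpositive on $(0,2]$ and increasing afterwards. The statement in [1] involves constants $\rho_*\approx0.3563$ and $\rho^*\approx4.1554<e^{3/2}$, and numbers $\xi_1<\xi_2$ defined by $F(\xi_1)=1/\rho^*$ and $E(\xi_2)=2-m(\rho^*)$. After rearrangement, its hypotheses are as follows.

First, $\rho_k>\rho_*$ for $k\ge2$, $\rho_3<\rho^*$, $F(\rho_2)\le1/\rho_3$, and the second inequality of (H3) holds. Second, for $k\ge3$,
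$$\begin{cases}F(\rho_k)\le1/\rho_{k+1}&\text{if }\rho_k<\xi_1,\\ \rho_{k+1}<\rho^*&\text{if }\xi_1\le\rho_k\le\xi_2,\\ E(\rho_k)\le2-m_{k+1}&\text{if }\xi_2<\rho_k<\rho^*.\end{cases}$$

Each case forces $\rho_{k+1}<\rho^*$. Therefore $F(\rho_k)\le1/\rho_{k+1}$ also holds when $\rho_k\ge\xi_1$, and $E(\rho_k)\le2-m_{k+1}$ also holds when $\rho_k\le\xi_2$. This gives (H1) and (H2).

Since $\rho_3>1/3$, the second inequality of (H3) gives $m_2(m_2\rho_2-4)\le4-2m_3<3.5$. The left side is at least $3.69$ if $\rho_2\ge9$. So $\rho_2<9$, and (H3) holds.

**Constants.** For $k\ge3$, our formulas for $g_k$ are those of [1]. For $k=1,2$, the constant in [1] is $\tau_1^{-\alpha}\hat g(\alpha)=\beta(1+\beta)\lambda_{\min}(\mathbf C)$. In the notation of that paper,
$$\mathbf C_{11}=\tfrac2\beta\tau_1^{-\alpha}+a_1^{(2)},\qquad \mathbf C_{12}=\mathbf C_{21}=-a_2^{(2)},$$
$$\mathbf C_{22}=2c_1^{(2)}+2c_2^{(2)}-c_1^{(3)}+a_1^{(2)}+a_2^{(3)}-a_1^{(3)}-a_3^{(3)}.$$
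Here $\beta\sigma a_k^{(k)}=\tau_k^{-\alpha}m_k\rho_k$ and $\beta\sigma c_k^{(k)}=\tau_k^{-\alpha}(\sigma+m_k)$. For $j<k$, the numbers $a_j^{(k)}$ and $c_j^{(k)}$ are the integrals over $I_j$ of $(t_k-s)^{-\alpha}$ against $\partial_sp$ and $-\partial_sq$. Integration by parts gives
$$\beta\sigma a_j^{(k)}=-\int_{-\infty}^{t_{j-1}}K_k-\int_{I_j}pK_k,\qquad \beta\sigma c_j^{(k)}=\int_{I_j}qK_k .$$
Substituting, and using (2), (5) and $b=1-p+q$, we find $\beta\sigma\mathbf C=C$. Hence $\tau_1^{-\alpha}\hat g(\alpha)=\alpha\lambda_{\min}(C)$, which is our $g_1=g_2$.

## 4. Proof of Theorem 2

**The history term.** We now apply (4) directly with $z=U(s)$, which needs no condition on the mesh. The contribution of $I_0$ to $\mathcal H$ is nonnegative. On $I_j$ with $j\ge1$ we have $u^j-U=pw_j+qw_{j+1}$. By (4) and the convexity of $\|\cdot\|^2$,
$$T_j(s,U)\ge-K_{j+1}\Big(p\|w_j\|^2+\frac{q^2}{1-p}\|w_{j+1}\|^2\Big).$$
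With $r=\rho_{j+1}$, we have $1-p\ge1-\theta$ and $(r+\theta)^{1+\alpha}\ge r^\alpha(1+r)\theta$. Hence
$$\int_{I_j}\frac{q^2K_{j+1}}{1-p}\le\tau_{j+1}^{-\alpha}\,\varepsilon(r),\qquad \varepsilon(r)=\frac{\beta(1+\beta)}{6r^2(1+r)^3}.$$

**The cross terms.** Put $f(r)=m(r)r^{(1+\beta)/2}$. For $k\ge2$, Young's inequality gives
$$2\tau_k^{-\alpha}m_k\rho_k\langle w_k,w_{k-1}\rangle\le f(\rho_k)\big(\tau_k^{-\alpha}\|w_k\|^2+\tau_{k-1}^{-\alpha}\|w_{k-1}\|^2\big).$$
Together with (3) and (5), these bounds yield
$$\frac{2\Gamma(3-\alpha)}{\alpha}\mathcal B_n\ge\sum_{k=1}^n\big[A-X(\rho_k)-Y(\rho_{k+1})\big]\tau_k^{-\alpha}\|w_k\|^2,\tag{12}$$
where $X=f-2m+\varepsilon$ and $Y=f+J$. The term $X$ is absent for $k=1$, and $Y$ is absent for $k=n$.

**Scalar bounds.** Let $\bar m=m(\bar\rho)\in(0.8,0.83)$ and $x=\sqrt{\bar\rho}=2.2055\ldots$, so that $\bar mx=1+\bar m$ and $\ln x=0.7909\ldots$. The exponential series gives $x^\beta\le1+\beta\ln x+\beta^2(x-1-\ln x)$. Therefore
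$$f(\bar\rho)=(1+\bar m)x^\beta\le1+\bar m+1.45\beta+0.76\beta^2 .$$
We bound $Y$ and $X$ on two ranges each.

- For $r\le4$, (9) gives $Y(r)\le2^{1+\beta}m+1-m\le(1+m)2^\beta\le f(\bar\rho)$.
- For $4\le r\le\bar\rho$, we have $f(r)\le f(\bar\rho)$ and $J(r)\le\beta5^\beta/25\le\beta(1+4\beta)/25$.
- For $1/4\le r\le2$, we have $f\le2m$, so $X(r)\le\varepsilon(1/4)\le1.37(\beta+\beta^2)\le0.17+1.46\beta+1.11\beta^2$.
- For $2\le r\le\bar\rho$, we have $f-2m=m\,(r^{(1+\beta)/2}-2)\le f(\bar\rho)-2\bar m$ and $\varepsilon(r)\le\beta/324$.

So on all of $[1/4,\bar\rho]$,
$$Y\le1+\bar m+1.49\beta+0.92\beta^2,\qquad X\le1-\bar m+1.46\beta+1.11\beta^2 .$$
Both right sides are positive, so they also cover the absent terms. Since $A=2/(1-\beta)+\beta\ge2+3\beta+2\beta^2$, every bracket in (12) is at least $0.05\beta-0.03\beta^2\ge\beta/50$. This proves the inequality.

**Sharpness.** Take $\rho_k=r>\bar\rho$ for all $k\ge2$, and $w_k=\sqrt{\tau_k}\,v$ with $\|v\|=1$. Fix $n$ and let $\alpha\to1$. Then $A\to2$, and $\mathcal H\to0$ by (2). So (3) gives
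$$\mathcal B_n\longrightarrow1+(n-1)\,\frac{1+2r-r^{3/2}}{1+r}.$$
This limit is negative for large $n$. For such $n$, we have $\mathcal B_n<0$ when $\alpha$ is close to $1$. ∎
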